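\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaalg}{Lemma~\ref{lem:alg}}
\newtheorem*{lemmacol}{Lemma~\ref{lem:col}}
\newtheorem*{lemmahc}{Lemma~\ref{lem:hc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fpras}{\mathsf{FPRAS}}
\newcommand{\fptas}{\mathsf{FPTAS}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}

\title{Counting Colorings and Independent Sets of Random Regular Bipartite Graphs, One Color at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

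\begin{document}

\maketitle

\begin{abstract}
On random regular bipartite graphs, partition functions can be approximated for parameters at which the problem is hard on general graphs. Chen, Galanis, \v{S}tefankovi\v{c}, and Vigoda (SODA'22) obtained an $\fpras$ on almost all $\Delta$-regular bipartite graphs for $q$-colorings when $q$ is even and $\Delta\geq 100q\log q$, and for the hard-core model when $\Delta\geq 53$ and $\lambda>100\frac{\log\Delta}{\Delta}$. We give a short, elementary proof of both theorems with the same constants. The algorithm is deterministic, and the parity of $q$ plays no role. The proof rests on one counting inequality, which charges each misplaced color for its own neighborhood. This inequality shows both that a typical coloring is close to a ground state and that the deviations can be counted by a truncated recursion. No second-moment analysis, eigenvalue bound, cluster expansion, or Markov chain is needed, and the random graph enters only through two union bounds.
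\end{abstract}

\section{Introduction}

The polymer method \cite{HPR,JKP} approximates a low-temperature partition function in two steps. One first shows that almost all of the weight lies near a few ground states, and then counts the small deviations from each of them. On random regular bipartite graphs, the two steps have been carried out with different and substantial tools. In this paper we obtain both from the same elementary estimate, for colorings and for the hard-core model.

Consider colorings first. Let $Z_G$ be the number of proper $q$-colorings of a graph $G$, and let $\mu_G$ be the uniform distribution on them. For even $q$ with $4\leq q<\Delta$, approximating $Z_G$ on graphs of maximum degree $\Delta$ is NP-hard \cite{GSV}. On random $\Delta$-regular bipartite graphs, however, Jenssen, Keevash, and Perkins \cite{JKP} gave an efficient algorithm when $\Delta\geq Cq^2\log^2q$, and Liao, Lin, Lu, and Mao \cite{LLLM} independently did so under a stronger condition. Chen, Galanis, \v{S}tefankovi\v{c}, and Vigoda \cite{CGSV} lowered the requirement to $\Delta\geq 100q\log q$ for even $q\geq4$.

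Fix $\Delta$. A property holds for \emph{almost all} $\Delta$-regular bipartite graphs if a uniformly random such graph with $n$ vertices on each side has it with probability $1-o(1)$. An $\fptas$ is a deterministic algorithm that, given $G$ and $\eps\in(0,1)$, outputs a number in $[(1-\eps)Z_G,(1+\eps)Z_G]$ in time polynomial in $n$ and $1/\eps$. Every $\fptas$ is an $\fpras$, so the following contains \cite[Theorem~1]{CGSV}.

\begin{theorem}\label{thm:col}
Let $q\geq 3$ and $\Delta\geq 100q\log q$. Then counting $q$-colorings admits an $\fptas$ on almost all $\Delta$-regular bipartite graphs.
\end{theorem}

In the hard-core model with fugacity $\lambda>0$, an independent set $\sigma$ has weight $\lambda^{|\sigma|}$. Here $Z_G$ denotes the total weight and $\mu_G(\sigma)=\lambda^{|\sigma|}/Z_G$. The algorithm of \cite{JKP} applies for large $\Delta$ and $\lambda=\Omega(\frac{\log^2\Delta}{\Delta})$, and \cite[Theorem~2]{CGSV} removed one logarithm. Our argument gives this result as well.

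\begin{theorem}\label{thm:hc}
Let $\Delta\geq 53$ and $\lambda>100\frac{\log\Delta}{\Delta}$. Then the hard-core partition function at fugacity $\lambda$ admits an $\fptas$ on almost all $\Delta$-regular bipartite graphs.
\end{theorem}

\begin{remark}
Unless $\eps$ is exponentially small in $n$, both algorithms use $O(n^2/\eps)$ arithmetic operations with $O(\log(n/\eps))$ bits of precision. This is within the randomized running time $O((n/\eps)^2\log^3(n/\eps))$ of \cite{CGSV}. Approximate sampling from $\mu_G$ has the same cost; see Remark~\ref{rem:sampling}.
\end{remark}

Our contribution is the proof, not the range of parameters. The proof in \cite{CGSV} locates the dominant phases through the second-moment analysis of \cite{GSV}, including a maximization solved there for even $q$. It then estimates fixpoints of the tree recursions and applies the polymer Markov chain of \cite{CGGPSV,GGS}. The closest later work is by Li, Liu, and Yang \cite{LLY}, who give an $\fptas$ for all $q\geq3$ and $\Delta\geq 9q\log(q\Delta)$, and also treat the antiferromagnetic Potts model. They combine a separate tail bound for the distance to the nearest ground state with the spectral gap theorem of \cite{BDH}, the Koteck\'y--Preiss criterion, and the cluster-expansion algorithm of \cite{JKP}. Another version of their preprint states an $\fptas$ for all $q\geq 2$ and $\Delta\geq3$, starting from an analysis of the dominant phases.

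For the hard-core model, Narang and Perkins \cite{NP} recover the range $\lambda=\Omega(\frac{\log\Delta}{\Delta})$ from \cite{BDH}, a long-range order theorem of Hadas and Peled \cite{HP}, and the cluster expansion. Smaller fugacities are reached by other methods in \cite{KOT,NP,GS}.

We use none of these results. Apart from the Chernoff bound, the only fact we quote is that the configuration model produces a simple graph with probability bounded away from zero. We do borrow several ideas. The decomposition into ground states and polymers, and the use of expansion to assign each color to a side, come from \cite{JKP,LLLM}. The union bounds are classical; see \cite{Bassalygo}. The deletion identity in Section~\ref{sec:alg} goes back to Gruber and Kunz \cite{GK}, and we truncate it in the manner of correlation-decay algorithms \cite{Weitz}, charging more for larger steps as in \cite{LiLuYin}. The simplification comes from inequality~\eqref{eq:key} and from its use in both steps of the method.

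\section{Proof Outline}

\subsection{Preliminaries: phases and defects}

Logarithms are natural. The parameters $q,\Delta,\lambda$ are fixed and satisfy the hypotheses of Theorem~\ref{thm:col} or Theorem~\ref{thm:hc}, so $\Delta\geq53$ in either case. Implied constants depend only on these parameters. Set $\theta=\frac1{q-1}$ for colorings and $\theta=25\frac{\log\Delta}{\Delta}$ for the hard-core model. In both cases
\begin{equation}\label{eq:theta}
25\tfrac{\log\Delta}{\Delta}\leq\theta\leq2,
\qquad\text{and hence}\qquad
\alpha:=2\tfrac{\log\Delta}{\Delta}\leq0.08\,\theta.
\end{equation}
For colorings it suffices to check the first inequality at $\Delta=100q\log q$, where it reads $100\log q\leq q^{3+4/(q-1)}$. For $q\in\{3,4,5\}$ the number $200$ lies between the two sides, and for $q\geq6$ the number $q^3$ does. Note that \eqref{eq:theta} gives $q\alpha<1$.

Let $G$ be a $\Delta$-regular bipartite graph with vertex set $V$ and sides $L,R$ of size $n$. We write $N(U)$ for the set of vertices with a neighbor in $U$. The words \emph{connected} and \emph{component} always refer to the graph $G^2$, which joins vertices at distance one or two in $G$ and has maximum degree at most $\Delta^2$. A \emph{configuration} is a proper coloring or an independent set, according to the model.

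\begin{definition}[Phases and defects]
For colorings, a \emph{phase} is a nonempty set $S\subsetneq[q]$. The \emph{palette} of a vertex is $S$ if it lies in $L$ and $[q]\setminus S$ if it lies in $R$. A \emph{defect} is a vertex whose color is outside its palette, and the defects of color $c$ form the \emph{defect class} $A_c$.

For the hard-core model, a phase is a side $S\in\{L,R\}$. The defects of an independent set $\sigma$ are the vertices of $\sigma\setminus S$, and they form a single class.
\end{definition}

Every defect class lies within one side. For colorings, $A_c\subseteq R$ if $c\in S$, and $A_c\subseteq L$ otherwise. Conversely, take any disjoint sets $A_1,\dots,A_q$ on these sides, with union $U$. Let $p_v$ be the size of the palette of $v$, and let $b_v$ be the number of colors $c$ with $v\in N(A_c)$. All of these $b_v$ colors belong to the palette of $v$. An edge with zero or two defective endpoints is never monochromatic, so
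\begin{equation}\label{eq:count}
\#\{\text{colorings with defect classes }A_1,\dots,A_q\}=\prod_{v\notin U}(p_v-b_v).
\end{equation}

Let $Z_S(U)$ be the total weight of the configurations whose set of defects is exactly $U$, and put $w_S(U)=Z_S(U)/Z_S(\emptyset)$. In the two models, $Z_S(\emptyset)$ equals $|S|^n(q-|S|)^n$ and $(1+\lambda)^n$ respectively, and
\begin{equation}\label{eq:w}
w_S(U)=\sum_{(A_c)}\ \prod_{v\in U}\frac1{p_v}\prod_{v\in N(U)\setminus U}\Big(1-\frac{b_v}{p_v}\Big),
\qquad\text{respectively}\qquad
w_S(U)=\frac{\lambda^{|U|}\,\mathbf 1\{U\cap S=\emptyset\}}{(1+\lambda)^{|N(U)|}}.
\end{equation}
The sum runs over the at most $q^{|U|}$ ways to split $U$ into defect classes. As $\gamma$ ranges over the components of $U$, the sets $\gamma\cup N(\gamma)$ are disjoint. Therefore $w_S(U)=\prod_\gamma w_S(\gamma)$.

\subsection{Our approach: one color at a time}

We need two properties of the random graph, proved in Section~\ref{sec:exp}. We call $G$ an \emph{expander} if it has both.

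\begin{lemma}\label{lem:exp}
For $\Delta\geq53$, almost all $\Delta$-regular bipartite graphs satisfy the following.
\begin{enumerate}
\item[\textup{(E1)}] Every set $A$ contained in one side has $|N(A)|\geq\min\{\Delta|A|/3,\ n/2\}$.
\item[\textup{(E2)}] No independent set has more than $\alpha n$ vertices on each of the two sides.
\end{enumerate}
\end{lemma}

For a phase $S$, we consider three sets of configurations:
\begin{align*}
\Ac_S&:\quad\text{every defect class has at most $\alpha n$ vertices;}\\
\Bc_S&:\quad\text{every component of the set of defects has at most $\tfrac n{2\Delta}$ vertices;}\\
\Cc_S&:\quad\text{there are at most $\tfrac n{2\Delta}$ defects in total.}
\end{align*}
Property (E2) puts every configuration in some $\Ac_S$. The algorithm computes the weight of each $\Bc_S$. The sets $\Cc_S$ are almost disjoint. We will see that $\Cc_S\subseteq\Bc_S\subseteq\Ac_S$, so the proof comes down to the following two estimates.

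\begin{definition}[Rigidity]
The model is \emph{rigid} on expanders if, for every expander $G$ and every phase $S$,
\begin{enumerate}
\item[(R1)] $\mu_G(\Ac_S\setminus\Cc_S)\leq\e^{-\Omega(n)}$, and
\item[(R2)] $w_S(U)\leq\Delta^{-7|U|}$ whenever $|U|\leq\frac n{2\Delta}$.
\end{enumerate}
\end{definition}

\newcommand{\statecol}{For $q\geq3$ and $\Delta\geq100q\log q$, the $q$-colorings model is rigid on expanders.}
\begin{lemma}\label{lem:col}
\statecol
\end{lemma}

\newcommand{\statehc}{For $\Delta\geq53$ and $\lambda>100\frac{\log\Delta}{\Delta}$, the hard-core model is rigid on expanders.}
\begin{lemma}\label{lem:hc}
\statehc
\end{lemma}

Both lemmas are proved in Section~\ref{sec:rigid}. To see the idea, note that the usual bound on polymer weights records only that each neighbor of a defect loses \emph{some} color. For balanced palettes this saves at best a factor $\e^{-O(n/q)}$. That is too little for (R1), because $\Ac_S$ allows $\e^{\Theta(n)}$ sets of defects when $\Delta=\Theta(q\log q)$. We keep all $b_v$ lost colors instead. Since $\sum_vb_v=\sum_c|N(A_c)|$, the count \eqref{eq:count} is then bounded by a product over the colors, and each class can be summed out separately. The bound holds for every $S$, so we never have to decide which phases dominate.

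Section~\ref{sec:alg} turns rigidity into an algorithm.

\newcommand{\statealg}{For either model, rigidity implies an $\fptas$ for $Z_G$ on expanders. For some constant $\kappa>0$, it uses $O(n^2/\eps)$ arithmetic operations whenever $\eps\geq\e^{-\kappa n}$.}
\begin{lemma}\label{lem:alg}
\statealg
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:col} and~\ref{thm:hc}]
Almost all $\Delta$-regular bipartite graphs are expanders, by Lemma~\ref{lem:exp}. The two models are rigid on expanders, by Lemmas~\ref{lem:col} and~\ref{lem:hc}. Now apply Lemma~\ref{lem:alg}.
\end{proof}

\section{Expansion of random regular bipartite graphs}\label{sec:exp}

In the configuration model, each vertex has $\Delta$ half-edges, and those of $L$ are matched to those of $R$ uniformly at random. For fixed $\Delta$, the resulting multigraph is simple with probability bounded away from zero as $n\to\infty$, and conditioned on being simple it is uniform (see, e.g., \cite{Wormald}). Exposing the partners of the half-edges of $A$ one at a time shows that, for sets $A,B$ on opposite sides,
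\begin{equation}\label{eq:pairing}
\Pr[N(A)\subseteq B]\leq(|B|/n)^{\Delta|A|}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
It suffices to show that the configuration model gives a simple graph violating (E1) or (E2) with probability $o(1)$. We use the bound $\binom na\leq(\e n/x)^x$, valid for $a\leq x\leq n$.

Suppose that $A$ violates (E1) in a simple graph, and let $b=|N(A)|$. Then $\Delta\leq b<n/2$ and $|A|>3b/\Delta$. So some set of size $a=\lceil3b/\Delta\rceil\leq4b/\Delta\leq b/13$ has all its neighbors in a set of size $b$. Put $y=b/n<1/2$. For a given $b$ and a given side, \eqref{eq:pairing} bounds the probability of this event by
\[
\binom na\binom nb y^{\Delta a}
\leq\Big[\Big(\frac{13\e}y\Big)^{1/13}\cdot\frac\e y\cdot y^3\Big]^b
\leq\big(3.6\,y^{25/13}\big)^b\leq(1.9\,y)^b.
\]
The last expression is at most $0.95^b$, and it tends to zero for each fixed $b$. Its sum over $b$ is therefore $o(1)$.

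If (E2) fails, there are sets of size $a=\lceil\alpha n\rceil$ in $L$ and in $R$ with no edge between them. By \eqref{eq:pairing}, this has probability at most
\[
\binom na^2\Big(1-\frac an\Big)^{\Delta a}
\leq\Big(\frac{\e^2}{\alpha^2}\,\e^{-\alpha\Delta}\Big)^a
=\Big(\frac{\e}{2\log\Delta}\Big)^{2a}=o(1).\qedhere
\]
\end{proof}

From now on $G$ is an expander. For a set $A$ contained in one side, (E1) and \eqref{eq:theta} give
\begin{equation}\label{eq:decay}
\e^{-\theta|N(A)|}\leq
\begin{cases}
\Delta^{-8|A|}&\text{if }|A|\leq\frac{3n}{2\Delta},\\
\e^{-\theta n/2}&\text{otherwise.}
\end{cases}
\end{equation}
In Section~\ref{sec:rigid}, each defect class $A$ will contribute a factor of at most
\[
f(A):=(4\e\theta)^{|A|}\,\e^{-\theta|N(A)|}.
\]

\begin{corollary}\label{cor:tail}
Let $\ell\leq\Delta$ and fix sides $X_1,\dots,X_\ell\in\{L,R\}$. The sum of $f(A_1)\cdots f(A_\ell)$ over all $A_i\subseteq X_i$ with $\max_i|A_i|\leq\alpha n$ and $\sum_i|A_i|>\frac n{2\Delta}$ is at most $\e^{-\Omega(n)}$.
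\end{corollary}

\begin{proof}
Fix a side $X$. We use $4.4\e<12$ and add the two bounds in \eqref{eq:decay}, multiplying the second by $\e^{5(\alpha n-|A|)}\geq1$. The binomial theorem then gives
\[
\sum_{A\subseteq X,\ |A|\leq\alpha n}1.1^{|A|}f(A)
\leq\big(1+12\theta\Delta^{-8}\big)^n+\e^{-\theta n/2}\,\e^{5\alpha n}\big(1+12\theta\e^{-5}\big)^n
\leq\e^{n/\Delta^7}+1,
\]
because $12\theta\leq\Delta$, $5\alpha\leq0.4\,\theta$, and $12\e^{-5}<0.1$. Hence the sum in the statement is at most $1.1^{-n/(2\Delta)}\big(2\e^{n/\Delta^7}\big)^\Delta=\e^{-\Omega(n)}$.
\end{proof}

\section{Algorithms from rigidity: Proof of Lemma~\ref{lem:alg}}\label{sec:alg}

We first reduce the problem to computing the weights of the sets $\Bc_S$.

\begin{lemma}\label{lem:cover}
If the model is rigid, then with probability $1-\e^{-\Omega(n)}$ a sample from $\mu_G$ lies in $\Bc_S$ for exactly one phase $S$.
\end{lemma}

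\begin{proof}
\emph{Every configuration lies in some $\Ac_S$.} For the hard-core model this is (E2). For a coloring, let $S$ be the set of colors used at most $\alpha n$ times on $R$. By (E2), every other color is used at most $\alpha n$ times on $L$. Since $q\alpha<1$, the set $S$ is neither $[q]$ nor empty.

\emph{We have $\Cc_S\subseteq\Bc_S\subseteq\Ac_S$.} The first inclusion is clear. For the second, let $A$ be a defect class of a configuration in $\Bc_S$. For each component $\gamma$ of the set of defects, (E1) gives $|N(A\cap\gamma)|\geq\Delta|A\cap\gamma|/3$. These neighborhoods are disjoint subsets of one side, so $|A|\leq3n/\Delta\leq\alpha n$.

\emph{If $S\neq S'$, then $\mu_G(\Cc_S\cap\Cc_{S'})\leq\e^{-n/(8\Delta)}$.} Fix a color $c$ in exactly one of $S$ and $S'$. A coloring in $\Cc_S\cap\Cc_{S'}$ uses $c$ at most $\frac n{2\Delta}$ times on each side. Condition on the colors of $R$, and suppose that $c$ occurs there at most $\frac n{2\Delta}$ times. The colors on $L$ are now independent. At least $n/2$ vertices of $L$ have no neighbor of color $c$, and each of them takes color $c$ with probability at least $1/q\geq2/\Delta$. By the Chernoff bound, at most $\frac n{2\Delta}$ of them do so with probability at most $\e^{-n/(8\Delta)}$. For the hard-core model, read ``occupied'' for ``of color $c$'' and use $\frac\lambda{1+\lambda}\geq\frac2\Delta$.

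The number of phases is constant. By (R1) and the third claim, with probability $1-\e^{-\Omega(n)}$ the sample lies in none of the sets $\Ac_S\setminus\Cc_S$ and in at most one of the sets $\Cc_S$. By the first two claims, it then lies in exactly one $\Bc_S$.
\end{proof}

A \emph{polymer} is a nonempty connected set of at most $\frac n{2\Delta}$ vertices. For $W\subseteq V$, let $\Xi_S(W)$ be the sum of $w_S(U)$ over the sets $U\subseteq W$ whose components are all polymers, including $U=\emptyset$. The total weight of $\Bc_S$ is $Z_S(\emptyset)\,\Xi_S(V)$, so Lemma~\ref{lem:cover} yields
\begin{equation}\label{eq:sum}
\sum_SZ_S(\emptyset)\,\Xi_S(V)=\big(1\pm\e^{-\Omega(n)}\big)Z_G.
\end{equation}

\begin{lemmaalg}
\statealg
\end{lemmaalg}

\begin{proof}
Choose $\kappa>0$ and $n_0$ so that the relative error in \eqref{eq:sum} is at most $\frac13\e^{-\kappa n}$ for $n\geq n_0$. If $n<n_0$ or $\eps<\e^{-\kappa n}$, exhaustive enumeration takes time polynomial in $1/\eps$. Otherwise it suffices to approximate each $\Xi_S(V)$ with relative error $\eps/3$. Fix $S$ and drop it from the notation.

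\emph{The recursion.} For $v\in W\subseteq V$, let $r(W,v)=\Xi(W\setminus\{v\})/\Xi(W)\in(0,1]$. Write $\gamma^+$ for the set of vertices within distance two of $\gamma$ in $G$. Sorting the sets $U$ by the component containing $v$, if there is one, gives
\[
\Xi(W)=\Xi(W\setminus\{v\})+\sum_{\gamma}w(\gamma)\,\Xi(W\setminus\gamma^+),
\]
where $\gamma$ ranges over the polymers with $v\in\gamma\subseteq W$. For each such $\gamma$, list $(W\cap\gamma^+)\setminus\{v\}$ as $u_1,\dots,u_j$, where $j\leq\Delta^2|\gamma|$, and put $W_i=W\setminus\{v,u_1,\dots,u_{i-1}\}$. Dividing by $\Xi(W\setminus\{v\})$ and telescoping, we get
\begin{equation}\label{eq:rec}
r(W,v)=\Big(1+\sum_\gamma w(\gamma)\prod_{i=1}^{j}r(W_i,u_i)\Big)^{-1}.
\end{equation}
Set $r_0=1$. For $m\geq1$, define $r_m(W,v)\in(0,1]$ by the right side of \eqref{eq:rec}, keeping only the polymers with $|\gamma|\leq m$ and replacing $r$ by $r_{m-|\gamma|}$.

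\emph{The error.} At most $(4\Delta^2)^{k-1}$ connected sets of size $k$ contain $v$. Indeed, a depth-first tour of a spanning tree makes $2(k-1)$ moves, each up or down, and each of the $k-1$ downward moves has at most $\Delta^2$ choices.

We claim that $|r_m-r|\leq\Delta^{-4m}$, which is clear for $m=0$. Let $m\geq1$. All factors in the products lie in $[0,1]$, so by induction the term of a retained polymer of size $k$ has error at most $w(\gamma)\,\Delta^2k\,\Delta^{-4(m-k)}$. The same bound holds for an omitted term, since that term is at most $w(\gamma)$ and $k>m$. By (R2), the errors add up to at most
\begin{equation}\label{eq:error}
\sum_{k\geq1}(4\Delta^2)^{k-1}\,\Delta^{-7k}\,\Delta^2k\,\Delta^{-4(m-k)}
=\frac{\Delta^{-4m}}4\sum_{k\geq1}k\Big(\frac4\Delta\Big)^k\leq\frac{\Delta^{-4m}}2.
\end{equation}
The claim follows because $x\mapsto(1+x)^{-1}$ is $1$-Lipschitz on $[0,\infty)$. The same count gives $\sum_\gamma w(\gamma)\leq1$, and so $r\geq1/2$.

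Deleting the vertices one at a time expresses $1/\Xi(V)$ as a product of $2n$ values of $r$. Replace them by $r_m$, where $m$ is the least integer with $\Delta^{4m}\geq40n/\eps$. Each factor has relative error at most $\eps/(20n)$, so we obtain $\Xi(V)$ with relative error at most $\eps/3$.

\emph{The cost.} We list the polymers by listing the tours and discarding duplicates. By \eqref{eq:w}, the weight of a polymer of size $k$ takes $O(\Delta^k)$ operations to compute (for colorings, because $q<\Delta$). Thus the cost $T(m)$ of one value of $r_m$ satisfies
\[
T(m)\leq\sum_{k=1}^m(4\Delta^2)^{k-1}\big(O(\Delta^k)+\Delta^2k\,T(m-k)\big).
\]
Since $\sum_kk(4/\Delta^2)^k<1$, induction gives $T(m)=O(\Delta^{4m})=O(n/\eps)$. The total is $O(n^2/\eps)$ operations. The spare factor $2$ in \eqref{eq:error} absorbs rounding to $O(\log(n/\eps))$ bits.
\end{proof}

\begin{remark}\label{rem:sampling}
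To sample, choose $S$ with probability proportional to its term in \eqref{eq:sum}, and start from $W=V$. While $W$ is nonempty, take $v\in W$ and choose one of the summands inside the parentheses in \eqref{eq:rec}, with probability proportional to its value. For the summand $1$, delete $v$ from $W$. For the summand of $\gamma$, declare $\gamma$ a component of defects and delete $\gamma^+$. For colorings, split each component into classes with probabilities proportional to the terms of \eqref{eq:w}. Finally, sample the remaining vertices, which are independent given the defect classes.

With exact values, this outputs $\sigma$ with probability proportional to $\mu_G(\sigma)\cdot|\{S:\sigma\in\Bc_S\}|$. By Lemma~\ref{lem:cover}, that distribution is within $\e^{-\Omega(n)}$ of $\mu_G$ in total variation. With truncated values, the choice of $S$ adds error $O(\eps)$, and by \eqref{eq:error} each of the at most $2n$ steps adds at most $\Delta^{-4m}$. The total error is $O(\eps)$.
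\end{remark}

\section{Establishing rigidity}\label{sec:rigid}

\subsection{Rigidity for colorings}

\begin{lemmacol}
\statecol
\end{lemmacol}

\begin{proof}
Fix a phase $S$ and put $P=|S|(q-|S|)$, so that $\prod_{v\in V}p_v=P^n=Z_S(\emptyset)$. Fix defect classes $A_1,\dots,A_q$ with union $U$. Recall that $\theta=\frac1{q-1}$. Every vertex $v$ has $b_v\leq p_v\leq q-1$ and $P\leq(q-1)p_v$, and therefore
\[
p_v-b_v\leq p_v\,\e^{-\theta b_v}
\qquad\text{and}\qquad
1\leq\frac{\e(q-1)}P\cdot p_v\,\e^{-\theta b_v}.
\]
Multiply the first inequality over $v\notin U$ and the second over $v\in U$. Since $\sum_vb_v=\sum_c|N(A_c)|$, the number \eqref{eq:count} of colorings with these defect classes satisfies
\begin{equation}\label{eq:key}
\prod_{v\notin U}(p_v-b_v)\ \leq\ P^{\,n-|U|}\,\big(\e(q-1)\big)^{|U|}\prod_{c=1}^q\e^{-\theta|N(A_c)|}.
\end{equation}

For (R1), suppose that every class has size at most $\alpha n$. Then $|U|\leq q\alpha n<n$, so we may replace $P$ in \eqref{eq:key} by its largest possible value $M=\lfloor q^2/4\rfloor$. As $M\geq(q-1)^2/4$, we have $\e(q-1)/M\leq4\e\theta$, and the right side of \eqref{eq:key} is at most $M^n\prod_cf(A_c)$. Moreover $Z_G\geq M^n$, because a phase of size $\lfloor q/2\rfloor$ has $M^n$ colorings without defects. Hence the given classes occur with probability at most $\prod_cf(A_c)$ under $\mu_G$. Corollary~\ref{cor:tail} with $\ell=q$ gives (R1).

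For (R2), let $|U|\leq\frac n{2\Delta}$. Divide \eqref{eq:key} by $P^n$, and use $P\geq q-1$ and \eqref{eq:decay}. This shows that each of the at most $q^{|U|}$ terms of $w_S(U)$ is at most $(\e\Delta^{-8})^{|U|}$. Since $\e q\leq\Delta$, we obtain $w_S(U)\leq\Delta^{-7|U|}$.
\end{proof}

\subsection{Rigidity for the hard-core model}

\begin{lemmahc}
\statehc
\end{lemmahc}

\begin{proof}
Recall that $\theta=25\frac{\log\Delta}\Delta\leq2$, so $\lambda>4\theta$. Fix a phase $S$, and let $A\subseteq V\setminus S$ be nonempty with $|A|\leq\alpha n$. By (E1),
\[
\frac{|A|}{|N(A)|}\leq\max\Big\{\frac3\Delta,\,2\alpha\Big\}=0.16\,\theta\leq\frac{4\theta}{1+4\theta}.
\]
The function $x^{|A|}(1+x)^{-|N(A)|}$ is nonincreasing wherever $\frac x{1+x}\geq\frac{|A|}{|N(A)|}$, and in particular for $x\geq4\theta$. Also $1+4\theta\geq\e^\theta$ for $0\leq\theta\leq2$. Therefore
\[
w_S(A)=\frac{\lambda^{|A|}}{(1+\lambda)^{|N(A)|}}\leq\frac{(4\theta)^{|A|}}{(1+4\theta)^{|N(A)|}}\leq f(A).
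\]
Since $Z_G\geq Z_S(\emptyset)$, the set of defects equals $A$ with probability at most $f(A)$. Corollary~\ref{cor:tail} with $\ell=1$ gives (R1). If $|A|\leq\frac n{2\Delta}$, then \eqref{eq:decay} gives $f(A)\leq(8\e\Delta^{-8})^{|A|}\leq\Delta^{-7|A|}$. Sets that meet $S$ have weight zero, so (R2) follows.
\end{proof}

\end{document}
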